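# Sharp limits on cosmic acceleration from intersecting S-branes in M-theory, with dark matter from wrapped M5-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatially flat cosmologies of eleven-dimensional supergravity with arbitrary flux, M-brane matter and a compact, possibly warped, internal space. In the local Einstein frame, the expansion speed $\dot a$ can never grow by more than a factor $1.72\ldots$. This constant is optimal and is attained by the hyperbolic vacuum solution. Every accelerating phase lasts at most $3\sqrt7\pi/4$ e-folds. For a class of intersections with any number of S-branes and uncoupled dark matter, we find the lowest equation of state reachable from a matter era. It exceeds $-0.63$ at $\Omega_{DE}=0.68$. This second limit is passed when the dark matter is a gas of wrapped M5-branes. The resulting eleven-dimensional solution has a matter era and no adjustable coupling, and gives $w_0\simeq-0.79$, $w_a\simeq-0.67$ at the same $\Omega_{DE}$. All results are analytic.

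**Keywords:** cosmology with extra dimensions, dark energy theory, dark matter theory

## 1 Introduction

The observed acceleration of the universe cannot come from a smooth static compactification of eleven-dimensional supergravity, because that theory obeys the strong energy condition (SEC) [2]. A time-dependent internal space allows a transient acceleration, both in the hyperbolic vacuum solution of Townsend and Wohlfarth [3] and in S-brane solutions [4].

Gutperle, Kallosh and Linde [5] added cold dark matter (CDM) by hand to the hyperbolic model. They found $w=-0.57$ at $\Omega_{DE}=0.7$, and left the eleven-dimensional origin of the matter open. Agudelo, Idarraga and Arcos [1] extended this numerical study to SM2⊥SM2 and SM2⊥SM5 intersections. They reported $\Omega_{DE}\simeq0.67$ and $w\simeq-0.89$ for the latter, and suggested that further intersections be explored.

Several general limits are known. Wesley [6] bounded the number of e-folds when the total equation of state lies below a threshold. The SEC alone cannot bound all accelerating phases, since Russo and Townsend [7] found flat, eternally accelerating metrics that satisfy it. Recently Tonioni [8] showed that supergravity sources obey a strengthened SEC, which excludes future event horizons. That theorem is asymptotic, and its statement does not limit a finite phase. In open universes, acceleration can last for arbitrarily many e-folds [9].

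Here we treat the flat case for all intersections at once, and obtain three results.

1. There is an optimal, finite-time bound on the acceleration that any flux and M-brane matter can produce. There is also a bound on the e-folds of every accelerating phase, with no threshold.
2. With CDM added as in [1, 5], no intersection in a class containing those of [1] improves on the single hyperbolic model. In particular, the values reported in [1] cannot follow a matter era.
3. Dark matter made of wrapped M5-branes does improve on that model. It meets the criterion $w<-0.78$ used in [1, 5] at $\Omega_{DE}=0.68$, after a matter era.

Section 2 describes the model and reduces it to two relations. Section 3 derives the three results, and Section 4 discusses their scope. The supporting calculations are in the appendices.

## 2 The Model and Methodology

We take the action

$$
S=\frac1{16\pi G_{11}}\int d^{11}x\sqrt{-g}\left(R-\frac1{48}F_4^2\right)+S_{CS}+S_{\rm matter}.\tag{2.1}
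$$

The matter is any smooth distribution of M2-branes, M5-branes and massless particles, with arbitrary orientations and velocities. For every unit timelike vector $u$ and unit vector $e\perp u$, the Einstein equations imply

$$
R(u,u)+R(e,e)\ge0,\qquad R(e,e)\le2R(u,u).\tag{2.2}
$$

The first inequality is the null energy condition. The second is the strengthened SEC of [8], with its parameter equal to $2/3$. Appendix A verifies both for all these sources.

### 2.1 Metric and Einstein Frame

Let $M_7$ be compact without boundary, and consider smooth metrics

$$
ds^2=-\nu^2e^{2A}d\eta^2+\sum_{i=1}^3e^{2A_i}dx_i^2+h_{mn}dy^mdy^n,\qquad A=\tfrac13\sum_iA_i .\tag{2.3}
$$

The functions $\nu>0$, $A_i$ and $h_{mn}$ may depend on both $\eta$ and $y\in M_7$. The scale factor $a$ and the conformal time $\eta$ are fixed by the local Einstein-frame condition

$$
e^{2A}\sqrt h=a(\eta)^2\,\omega(y),\qquad \langle1/\nu\rangle=1.\tag{2.4}
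$$

Here $\int\omega\,d^7y=1$ and $\langle X\rangle=\int X\omega\,d^7y$. The second equation only normalizes $\eta$. Cosmic time is $dt=a\,d\eta$.

For $\nu=1$ and equal $A_i$, this is the frame used in [6, 7]. Allowing $\nu$ to depend on $y$ turns (2.4) into a condition on the slicing, namely that the slices follow a weighted inverse mean curvature flow.

The intersecting solutions of [4] have the form (2.3)–(2.4), once the seven remaining directions are made compact. In [1] the intersections are made isotropic by rescaling a coordinate differential with a function of time, and some brane directions are left out. We keep all directions and use the mean scale factor.

### 2.2 Dimensional Reduction

We assume $\dot a>0$ and write

$$
N=\ln a,\qquad \mathcal H=\dot a=aH,\qquad \epsilon=-\dot H/H^2 .
$$

A subscript $N$ denotes $d/dN$. Thus $(\ln\dot a)_N=1-\epsilon$, and acceleration means $\epsilon<1$. The growth of the internal volume is measured by

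$$
s=\frac{\langle\theta\rangle}{2\mathcal H},\qquad \theta=\nu^{-1}\partial_\eta\ln\sqrt h .\tag{2.5}
$$

For a single radion, $h=e^{2\psi}h_0$, this is $s=\frac72\psi_N$.

Let $u$ be the unit normal to the slices and $e_i$ the unit vectors along $x_i$. Put $R_x=\frac13\sum_iR(e_i,e_i)$ and

$$
r_x=\mathcal H^{-2}\langle\nu e^{2A}R_x\rangle,\qquad r_+=\mathcal H^{-2}\big\langle\nu e^{2A}\big(R(u,u)+R_x\big)\big\rangle .
$$

Appendix B shows, without any truncation, that

$$
s_N=(3-\epsilon)(1-s)-r_x,\tag{2.6}
$$

$$
2\epsilon\ge\tfrac{18}7s^2+r_+ .\tag{2.7}
$$

Equality holds in (2.7) for an isotropic, unwarped solution with a single radion. The conditions (2.2) give

$$
r_+\ge0,\qquad r_x\le\tfrac23r_+ .\tag{2.8}
$$

The curvature of $M_7$ does not appear in (2.6)–(2.8). The hyperbolic, plane and spherical cases are therefore covered together.

### 2.3 Intersecting S-branes with Cold Dark Matter

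Consider unwarped solutions whose internal space is a product of Einstein spaces with independent scale factors. As in [1, 5], add a density $\rho_{DM}\propto a^{-3}$ to the Friedmann equations, with no source in the scalar equations. Use units with $8\pi G_4=1$, so that $\Omega_{DM}=\rho_{DM}/3H^2$.

The dust raises $2\epsilon$ by $3\Omega_{DM}$ and raises $3-\epsilon$ by $\frac32\Omega_{DM}$. It does not change the scalar equation for $s_N+(3-\epsilon)s$. It therefore contributes $3\Omega_{DM}$ to $r_+$ and $\frac32\Omega_{DM}$ to $r_x$, which respects (2.8).

By (A.1), a flux component with $j$ legs along the large directions contributes to $R_x$ a positive multiple of $1-j$ if it is electric, and of $j-1$ if it is magnetic. Call an intersection *admissible* if each SM2-brane extends along at least one large direction and each SM5-brane along at least two. The number of branes is arbitrary. The three configurations of [1] are admissible, with the large directions taken along an SM2-brane.

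The fluxes of an admissible intersection have $R_x\le0$. Hence

$$
r_x\le\tfrac32\Omega_{DM},\qquad r_+\ge3\Omega_{DM}.\tag{2.9}
$$

## 3 Cosmological Analysis

### 3.1 General Sources

**Result 1.** *Consider an expanding solution (2.3)–(2.4) that satisfies (2.8).*

*(a) For any two times $t_1<t_2$,*

$$
\frac{\dot a(t_2)}{\dot a(t_1)}\le\Gamma=\frac{(2+\sqrt3)^{\sqrt{7/12}}}{(8+3\sqrt7)^{1/6}}\simeq1.724 .\tag{3.1}
$$

*Equality holds for the Townsend–Wohlfarth solution between the beginning and the end of its acceleration.*

*(b) Any interval on which $\ddot a\ge0$ contains at most $3\sqrt7\pi/4\simeq6.23$ e-folds.*

**Proof.** Equations (2.7) and (2.8) give $r_x\le\frac23(2\epsilon-\frac{18}7s^2)$. Inserting this in (2.6), we find

$$
s_N\ge(1-\epsilon)\left(\tfrac73-s\right)+q(s),\qquad q(s)=\tfrac{12}7\left(s-\tfrac7{12}\right)^2+\tfrac1{12}>0 .\tag{3.2}
$$

They also give

$$
1-\epsilon\le\delta(s)\equiv1-\tfrac97s^2 .\tag{3.3}
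$$

So $\epsilon\le1$ requires $|s|\le s_c=\sqrt7/3$.

(a) For $|s|\le s_c$ define

$$
f(s)=\frac{\delta}{\delta\,(\frac73-s)+q}=\frac{1-\frac97s^2}{(3-\frac97s^2)(1-s)},\tag{3.4}
$$

and set $f=0$ elsewhere. This function is continuous and non-negative. Since $q>0$, it satisfies $1-f\,(\frac73-s)>0$. Let $\Phi$ be a primitive of $f$.

For $|s|\le s_c$, we use (3.2) and then (3.3):

$$
\begin{aligned}
\big(\ln\dot a-\Phi(s)\big)_N&\le(1-\epsilon)\left[1-f\,(\tfrac73-s)\right]-fq\\
&\le\delta\left[1-f\,(\tfrac73-s)\right]-fq=0 .
\end{aligned}\tag{3.5}
$$

For $|s|>s_c$ the left side equals $1-\epsilon$, which is negative by (3.3). Thus $\dot a\,e^{-\Phi(s)}$ never increases, and $\ln\dot a$ can grow by at most $\int f\,ds$. Partial fractions give

$$
\begin{aligned}
\int_{-s_c}^{s_c}f\,ds&=\int_{-s_c}^{s_c}\left[\frac{7(1+s)}{2(7-3s^2)}-\frac1{6(1-s)}\right]ds\\
&=\sqrt{\tfrac7{12}}\,\ln(2+\sqrt3)-\tfrac16\ln(8+3\sqrt7)=\ln\Gamma .
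\end{aligned}
$$

In the vacuum solution on a compact hyperbolic space [3], we have $r_x=r_+=0$ and $\epsilon=\frac97s^2$. Then $s_N=(3-\frac97s^2)(1-s)$, and $s$ runs from $-\sqrt{7/3}$ to $1$. It crosses all of $[-s_c,s_c]$ with equality in (3.5), so $\Gamma$ is attained.

(b) While $\epsilon\le1$, we have $|s|\le s_c$, and (3.2) gives $s_N\ge q(s)$. Therefore

$$
\Delta N\le\int_{-s_c}^{s_c}\frac{ds}{q}=\sqrt7\left[\arctan(4-\sqrt7)+\arctan(4+\sqrt7)\right]=\frac{3\sqrt7\,\pi}4 .
$$

The last step holds because the two angles lie in $(0,\pi/2)$ and their sum has tangent $-1$. ∎

The method of (b), following the volume velocity across the range allowed by the null energy condition, is due to Wesley [6]. For $\nu=1$ and equal $A_i$, the first proof in [8] shows in our variables that $\dot a\,(\frac73-s)$ does not increase. The optimal monotone quantity $\dot a\,e^{-\Phi}$ is the new ingredient in (a).

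Part (a) allows any number of accelerating and decelerating phases between $t_1$ and $t_2$. It implies that $a$ grows at most linearly, which recovers the absence of horizons in this frame. It also says that the comoving Hubble radius $1/\dot a$ never shrinks by more than a factor $\Gamma$. This excludes inflation, which needs a factor of order $e^{60}$. It does not exclude the acceleration observed so far, for which the factor in ΛCDM is about $1.13$.

### 3.2 Intersecting S-branes with Cold Dark Matter

Write $\Omega=\Omega_{DE}=1-\Omega_{DM}$. Define the dark energy equation of state $w$ by $\epsilon=\frac32(1+w\Omega)$, and put $K=\frac12(1+w)\Omega$. For an admissible intersection, (2.6), (2.7), (2.9) and $\rho_{DM}\propto a^{-3}$ give

$$
\begin{aligned}
s_N&\ge\tfrac32\left[(\Omega-2K)(1-s)+\Omega-s\right],\qquad K\ge\tfrac37s^2,\\
\Omega_N&=3(1-\Omega)(\Omega-2K).
\end{aligned}\tag{3.6}
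$$

Since $K\ge0$, we have $\Omega_N\le3\Omega(1-\Omega)$. Hence if $0<\Omega<1$ today, the same holds at all earlier times. We say that a solution *starts from a matter era* if $\Omega\to0$ and $K\to0$ as $N\to-\infty$.

**Hyperbolic case.** For the model of [5] without flux, both inequalities in (3.6) are equalities. The point $s=\Omega=0$ is a saddle, and its unstable branch leaves along $s=\frac23\Omega$.

This branch stays in the region $0<s<\Omega<1$. Indeed, $s_N=3\Omega>0$ on $s=0$, while $(s-\Omega)_N=-\frac32(1-\Omega)(\Omega-2K)<0$ on $s=\Omega$. In this region $\Omega-2K>\Omega/7$, so $\Omega$ increases to $1$. The branch is therefore a graph $s_*(\Omega)$ over $(0,1)$. Along it,

$$
K_*=\tfrac37s_*^2,\qquad w_*(\Omega)=-1+\frac{6s_*^2}{7\Omega}.
$$

**Result 2.** *Consider an admissible intersection with CDM and $0<\Omega<1$. Let*

$$
S(\Omega)=1-\frac{1-\Omega}{\sqrt\Omega}\operatorname{artanh}\sqrt\Omega,\qquad Q=\frac{\sqrt\Omega}{1-\Omega}\,\big(s-S(\Omega)\big).
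$$

*(a) If $Q=Q_0<0$ today, then $Q\le Q_0$ at all earlier times.*

*(b) If the solution starts from a matter era, then*

$$
w\ge w_*(\Omega)\ge-1+\frac{6\,S(\Omega)^2}{7\,\Omega}.\tag{3.7}
$$

*The first inequality is saturated by the single hyperbolic model.*

**Proof.** (a) The series $S=\sum_{k\ge1}2\Omega^k/(4k^2-1)$ shows that $0<S<\Omega$. The function $S$ also satisfies $2\Omega(1-\Omega)S'=2\Omega-(1+\Omega)S$. Using this and (3.6),

$$
\frac{1-\Omega}{\sqrt\Omega}\,Q_N=s_N-\tfrac32(\Omega-2K)\left[1-s+\frac{\Omega-s}\Omega\right]\ge\frac{3K(\Omega-s)}\Omega .
$$

When $Q\le0$ we have $s\le S<\Omega$, so $Q_N\ge0$. This proves (a).

(b) Put $\Delta=s-s_*(\Omega)$ and $b=(\Omega-s_*)/(\Omega-2K_*)>0$. The equation for the branch reads $2(1-\Omega)s_*'=1-s_*+b$. Substituting it in (3.6) gives

$$
\Delta_N\ge\tfrac32\left[-(1+\Omega-2K)\Delta+2b\,(K-K_*)\right].
$$

Since $K-K_*\ge\frac37(s+s_*)\Delta$, it follows that

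$$
\Delta_N\ge-c\,\Delta,\qquad c=\tfrac32\left[1+\Omega-2K-\tfrac67b\,(s+s_*)\right].
$$

As $N\to-\infty$, we have $\Delta\to0$, $b\to\frac13$ and $c\to\frac32$. The quantity $\Delta\exp\int_0^Nc\,dN$ is thus non-decreasing and tends to zero in the past. Hence $s\ge s_*>0$, which gives $K\ge K_*$ and $w\ge w_*$.

On the branch itself $Q\to0$ in the past. Part (a) then forces $Q\ge0$, that is, $s_*\ge S$. ∎

The last expression in (3.7) is the approximate thawing formula of Scherrer and Sen [10],

$$
1+w\simeq\frac{\lambda^2S^2}{3\Omega},
$$

at the slope $\lambda^2=18/7$. Here it is a rigorous bound. That a constant slope is the most favourable case was argued for quintessence in [11]. The restrictions that an earlier matter era places on a single exponential potential were studied in [12].

**SM2⊥SM2 and SM2⊥SM5 cases.** Equation (3.7) gives $w>-0.64$, $-0.63$ and $-0.61$ at $\Omega=0.67$, $0.68$ and $0.70$. The last value is consistent with the numerical result $w_*(0.7)=-0.57$ of [5].

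The pair $\Omega=0.67$, $w=-0.89$ of [1] violates (3.7), and it also excludes a matter era of finite length. It implies $s\le\sqrt{7K/3}<0.2933$, while $S(0.67)>0.5354$. Hence $Q_0<-0.6$.

At any earlier time with $w\le1$, we have $K\le\Omega$. Part (a) then gives

$$
0.6<-Q\le\frac{\Omega^{3/2}+\sqrt{7/3}\;\Omega}{1-\Omega},
$$

which requires $\Omega>0.22$.

The thawing formula returns $w\simeq-0.89$ at $\Omega=0.67$ for $\lambda=5/\sqrt{63/2}$. This suggests that the value in [1] comes from combining the potential for three internal dimensions with the field normalization for seven.

### 3.3 Dark Matter from Wrapped M5-branes

Uncoupled dust has $r_x=\frac12r_+$, whereas (2.8) allows $r_x=\frac23r_+$. Wrapped M5-branes reach this value. We take $F_4=0$ and

$$
ds^2=e^{-7\psi}\left(-dt^2+a^2d\vec x^{\,2}\right)+e^{2\psi}d\Sigma_7^2,
$$

where $\Sigma_7$ is a compact hyperbolic space of unit curvature radius.

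The matter consists of equal numbers of M5-branes and antibranes, at rest and wrapped on totally geodesic five-cycles. As usual for a brane gas [13], we use the averaged stress tensor, with uniformly distributed positions and orientations. It has energy density $\mu$, no external pressure, and internal pressure $-\frac57\mu$.

Conservation gives $\mu\propto e^{-3A-2\psi}$, where $e^A=a\,e^{-7\psi/2}$. The four-dimensional density is therefore

$$
\rho_{DM}=\mu e^{-7\psi}\propto a^{-3}e^{3\psi/2}.
$$

By (A.2), $R(u,u)=\mu/3$ and $R_x=2\mu/3$. Hence $r_+=3\Omega_{DM}$ and $r_x=2\Omega_{DM}$.

There are three independent Einstein equations. They are (2.6), (2.7) with equality, and the constraint

$$
3H^2=\tfrac{63}4\dot\psi^2+V+\rho_{DM},\qquad V=21e^{-9\psi}.
$$

Put $K=\frac37s^2$ and $\xi=V/\rho_{DM}$. The equations become

$$
\begin{gathered}
\Omega_{DM}=\frac{1-K}{1+\xi},\qquad \epsilon=3K+\tfrac32\Omega_{DM},\\
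\xi_N=3\xi(1-s),\qquad s_N=\tfrac32\Omega_{DM}\left[2\xi(1-s)-s-\tfrac13\right].
\end{gathered}\tag{3.8}
$$

The dark matter mass varies in time. An observer who assumes it to be constant infers a dark energy density $\rho_{\rm app}=3H^2-\rho_{DM,0}\,a^{-3}$, with $a=1$ today, and an equation of state $w_{\rm app}=p/\rho_{\rm app}$. Here $p$ is the total pressure. Today $w_{\rm app}$ equals the equation of state $w_0$ of the radion. We define $w_a=-dw_{\rm app}/dN$ today.

**Result 3.** *The point $\xi=0$, $s=-\frac13$ of (3.8) is a matter era with $\Omega_{DM}=20/21$ and $a\propto t^{7/11}$. Exactly one trajectory with $\xi>0$ starts from it. This trajectory passes through $\Omega_{DM}=0.32$ exactly once. At that time the universe accelerates, with*

$$
\epsilon<0.70,\qquad-0.796<w_0<-0.784,\qquad-0.68<w_a<-0.65 .\tag{3.9}
$$

**Proof.** At the fixed point, $K=1/21$ and $\epsilon=11/7$. Its eigenvalues are $4$ and $-10/7$, so it is a saddle with one unstable branch in $\xi>0$. In terms of $v=(s+\frac13)/(1-s)$, the system (3.8) becomes

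$$
14\,\xi(1+\xi)\frac{dv}{d\xi}=(3v^2+12v+5)(2\xi-v).\tag{3.10}
$$

The branch starts as $v=\frac{10}{19}\xi+O(\xi^2)$. It stays in the region $0<v<2\xi$, because the flow points inward on both boundaries. Thus $s=1-\frac4{3(1+v)}$ increases along it. Also $\xi$ grows without bound, since bounded $\xi$ would keep $1-s$ away from zero.

Appendix C proves that $v_-<v<v_+$ for $0<\xi\le2$, where

$$
v_-=0.526\,\xi+0.058\,\xi^2+0.005\,\xi^3,\qquad v_+=0.527\,\xi+0.059\,\xi^2+0.007\,\xi^3 .\tag{3.11}
$$

For $\xi\le1.89$, these bounds give $-\frac13<s<0.4085$, and so $\Omega_{DM}>0.321$. For $\xi\ge1.91$, they give $s>0.4076$, and so $\Omega_{DM}<0.3192$. Between these values $\Omega_{DM}$ decreases strictly. It therefore equals $0.32$ exactly once, at a point where

$$
1.235<v_-(1.89)<v<v_+(1.91)<1.271,\qquad 0.403<s<0.413 .
$$

The formulas $\epsilon=3K+0.48$ and $w_0=-1+2K/0.68$ now give the first two bounds in (3.9).

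For the third, let $Y=V/3H^2$, so that $p=3H^2(K-Y)$. From (3.8),

$$
p_N=3H^2\left(-6K+\tfrac{36}7sY-\tfrac37s\,\Omega_{DM}\right).
$$

Energy conservation gives $(\rho_{\rm app})_N=-3(\rho_{\rm app}+p)$. Today $Y=0.68-K$, and so

$$
-w_a=\frac{-6K+\frac{36}7s\,(0.68-K)-\frac37(0.32)\,s}{0.68}+3w_0(1+w_0).
$$

Both terms are monotone for $0.403\le s\le0.413$. The first lies in $(1.164,\,1.168)$ and the second in $(-0.507,\,-0.488)$. This proves the last bound. ∎

No initial velocity has been tuned. The fixed point attracts in the $s$ direction, so a long matter era brings nearby solutions onto this trajectory. The gain over Result 2 arises because the branes shrink the internal space during the matter era. The radion first climbs its potential, and turns around only later.

At the turning point the dark matter mass $m$ is below its present value $m_0$. There $\rho_{\rm app}+p=\rho_{DM}(1-m_0/m)<0$, so the dark energy appears to have been phantom. This effect [14] and the modified matter era [15] are known features of coupled quintessence. In the present model both the slope and the coupling are fixed by M-theory.

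For comparison, DESI DR2 combined with the CMB gives $(w_0,w_a)\simeq(-0.84,-0.62)$ with Pantheon+ supernovae, and $(-0.75,-0.86)$ with DESY5 [16]. The values (3.9) lie between these. They are local Taylor coefficients, however, and not a fit to the data.

## 4 Conclusions

In a flat universe, no combination of intersecting S-branes, warping and M-brane matter increases $\dot a$ more than the hyperbolic vacuum solution does. No accelerating phase exceeds $3\sqrt7\pi/4$ e-folds. With uncoupled dark matter and a matter era, admissible intersections cannot lower $w$ below its value in the single hyperbolic model. Wrapped M5-branes give an eleven-dimensional origin for the dark matter, which was left open in [1, 5]. They lower $w_0$ from above $-0.63$ to $-0.79$ at $\Omega_{DE}=0.68$.

Result 1 assumes the local frame condition (2.4). We have not extended it to the averaged condition treated in [8], nor to Kaluza–Klein monopoles, Casimir energy or higher-derivative terms. The constant $\Gamma$ is optimal, but we do not know whether the e-fold bound is.

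Result 3 concerns the background expansion and is not a complete model of our universe. It omits baryons and radiation. Its coupling to the canonical radion, $1/\sqrt{14}\simeq0.27$, is several times larger than CMB analyses of coupled quintessence allow [17]. It also shares the problem, noted in [5], that the Kaluza–Klein scale of a hyperbolic compactification is of order $H$.

## A Energy Inequalities in M-Theory

The Einstein equations express $R_{MN}$ as a sum over sources, so it suffices to check (2.2) for each. We absorb $8\pi G_{11}$ into the densities.

**Flux.** The four-form contributes

$$
R_{MN}=\tfrac1{12}F_{MPQR}F_N{}^{PQR}-\tfrac1{144}g_{MN}F^2 .
$$

Choose an orthonormal frame with $e_0=u$ and $e_1=e$. Let $E_1,E_0,B_1,B_0$ be the sums of squares of the independent components $F_{01ab}$, $F_{0abc}$, $F_{1abc}$, $F_{abcd}$, with $a,b,c,d\ge2$. Then

$$
R(u,u)=\frac{E_1+E_0}3+\frac{B_1+B_0}6,\qquad R(e,e)=-\frac{E_1}3+\frac{E_0}6+\frac{B_1}3-\frac{B_0}6 .\tag{A.1}
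$$

Hence $R(u,u)+R(e,e)=\frac12(E_0+B_1)$ and $2R(u,u)-R(e,e)=E_1+\frac12(E_0+B_0)$. Both are non-negative.

**Branes.** A $p$-brane has $T_{MN}=-\mu\,(g-\Pi)_{MN}$, where $\mu\ge0$ and $\Pi$ projects onto its spacelike normal space. Thus

$$
R_{MN}=\mu\left(\Pi_{MN}-\frac{8-p}9\,g_{MN}\right).\tag{A.2}
$$

It follows that $R(u,u)+R(e,e)=\mu\,(|\Pi u|^2+|\Pi e|^2)\ge0$.

Every unit spacelike vector $n$ satisfies $(n\cdot e)^2\le1+(n\cdot u)^2$. Taking $n$ along $\Pi e$ gives $|\Pi e|^2\le1+|\Pi u|^2$. Therefore

$$
2R(u,u)-R(e,e)\ge\mu\left(|\Pi u|^2+\frac{5-p}3\right)\ge0\qquad\text{for }p\le5 .
$$

**Massless particles.** Here $R_{MN}=\mu\,k_Mk_N$ with $k$ null, and (2.2) follows from $|k\cdot e|\le|k\cdot u|$.

## B Dimensional Reduction

Define

$$
D=\nu^{-1}\partial_\eta,\qquad W=e^{2A}\sqrt h,\qquad \Theta=D\ln W=2DA+\theta .
$$

Let $L=\frac12h^{-1}Dh$, so that $\operatorname{tr}L=\theta$, and let $\Sigma^2=\sum_i(DA_i-DA)^2$. The symbol $\nabla$ refers to $h$.

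For the metric (2.3), $R(e_i,e_i)=-\Box A_i$. Since $\sqrt{-g}=\nu e^{2A}W$, averaging over $i$ gives

$$
\nu We^{2A}R_x=\partial_\eta(W\,DA)-\sqrt h\,\nabla\!\cdot\!\left(\nu e^{4A}\nabla A\right).\tag{B.1}
$$

Let $k_{ab}$ be the second fundamental form of the ten-dimensional slices, and let $\mathcal N=\nu e^A$ be the lapse. The Raychaudhuri equation is

$$
R(u,u)=-u(k)-k_{ab}k^{ab}+\mathcal N^{-1}\Delta_{10}\,\mathcal N .
$$

Here $k=e^{-A}(3DA+\theta)$ and $k_{ab}k^{ab}=e^{-2A}[3(DA)^2+\Sigma^2+\operatorname{tr}L^2]$. Therefore

$$
\begin{aligned}
\nu We^{2A}R(u,u)={}&\nu W\left[-3D^2A-D\theta+\theta\,DA-\Sigma^2-\operatorname{tr}L^2\right]\\
&+\sqrt h\,\nabla\!\cdot\!\left(e^{4A}(\nabla\nu+\nu\nabla A)\right).
\end{aligned}
$$

Adding (B.1), we obtain

$$
\begin{aligned}
\nu We^{2A}\big(R(u,u)+R_x\big)={}&-W\partial_\eta\Theta+\nu W\left[\tfrac12\Theta^2-\tfrac12\theta^2-\operatorname{tr}L^2-\Sigma^2\right]\\
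&+\sqrt h\,\nabla\!\cdot\!\left(e^{4A}\nabla\nu\right).
\end{aligned}\tag{B.2}
$$

Condition (2.4) gives $\Theta=2\mathcal H/\nu$. Hence

$$
\langle\Theta\rangle=2\mathcal H,\qquad\langle\nu\Theta^2\rangle=4\mathcal H^2,\qquad\langle DA\rangle=\mathcal H(1-s).
$$

We now integrate over $M_7$, so that the divergences drop out. Equation (B.1) becomes

$$
a^2\mathcal H^2r_x=\partial_\eta\left[a^2\mathcal H(1-s)\right].
$$

Since $\partial_\eta\mathcal H=(1-\epsilon)\mathcal H^2$, this is (2.6). Equation (B.2) becomes

$$
(2\epsilon-r_+)\,\mathcal H^2=\left\langle\nu\left(\tfrac12\theta^2+\operatorname{tr}L^2+\Sigma^2\right)\right\rangle .
$$

We have $\operatorname{tr}L^2\ge\theta^2/7$. The Cauchy–Schwarz inequality gives $\langle\nu\theta^2\rangle\langle1/\nu\rangle\ge\langle\theta\rangle^2$. The right side is thus at least $\frac9{14}\langle\theta\rangle^2=\frac{18}7s^2\mathcal H^2$, which is (2.7).

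## C Bounds on the M5-brane Trajectory

For a trial function $z(\xi)$, let

$$
\mathcal D[z]=(3z^2+12z+5)\left(2-\frac z\xi\right)-14(1+\xi)\,z' .
$$

At a point where the solution $v$ of (3.10) meets $z$, the difference $v'-z'$ has the sign of $\mathcal D[z]$. Expanding the polynomials (3.11), and rounding each coefficient in the safe direction, gives for $\xi>0$

$$
\mathcal D[v_-]\ge0.006+0.025\,\xi+0.024\,\xi^2+0.028\,\xi^3+0.016\,\xi^4-0.0002\,(\xi^5+\xi^6+\xi^7+\xi^8),
$$

$$
\mathcal D[v_+]\le-0.013-0.009\,\xi-0.083\,\xi^2-0.030\,\xi^3+0.022\,\xi^4 .
$$

For $\xi\le2$, the negative terms in the first line total at most $0.006\,\xi^4$ in size, so $\mathcal D[v_-]>0$. In the second line, $0.022\,\xi^4\le0.044\,\xi^3<0.083\,\xi^2+0.030\,\xi^3$, so $\mathcal D[v_+]<0$.

Because $0.526<10/19<0.527$, the trajectory starts between $v_-$ and $v_+$. The two signs just found prevent it from meeting either curve for $0<\xi\le2$.

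## References

[1] J. A. Agudelo, A. Idarraga and H. I. Arcos, arXiv:1510.02582.

[2] G. W. Gibbons, in *Supersymmetry, Supergravity and Related Topics* (World Scientific, 1985); J. Maldacena and C. Núñez, hep-th/0007018.

[3] P. K. Townsend and M. N. R. Wohlfarth, hep-th/0303097.

[4] N. S. Deger and A. Kaya, hep-th/0206057; N. Ohta, hep-th/0301095 and hep-th/0303238.

[5] M. Gutperle, R. Kallosh and A. Linde, hep-th/0304225.

[6] D. H. Wesley, arXiv:0802.2106 and arXiv:0802.3214.

[7] J. G. Russo and P. K. Townsend, arXiv:1811.03660.

[8] F. Tonioni, arXiv:2610.22506.

[9] L. Andersson and J. M. Heinzle, hep-th/0602102; P. Marconnet and D. Tsimpis, arXiv:2210.10813.

[10] R. J. Scherrer and A. A. Sen, arXiv:0712.3450.

[11] P. Agrawal, G. Obied, P. J. Steinhardt and C. Vafa, arXiv:1806.09718.

[12] D. Andriot, S. Parameswaran, D. Tsimpis, T. Wrase and I. Zavala, arXiv:2405.09323.

[13] R. Easther, B. R. Greene, M. G. Jackson and D. Kabat, hep-th/0211124; M. Sano and H. Suzuki, arXiv:0907.2495.

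[14] S. Das, P. S. Corasaniti and J. Khoury, astro-ph/0510628; A. Bedroya, G. Obied, C. Vafa and D. H. Wu, arXiv:2507.03090.

[15] L. Amendola, astro-ph/9908023.

[16] DESI Collaboration, arXiv:2503.14738.

[17] Planck Collaboration, arXiv:1502.01590.
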